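\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sym}{\mathfrak{m}}
\DeclareMathOperator{\fl}{fl}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Instability of elliptic singular integrals]{Two weight instability of elliptic singular integrals on doubling weights}
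\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Stein elliptic Calder\'on-Zygmund operator, scalar or vector, is two weight norm unstable under biLipschitz changes of variable on doubling weights. This holds in every dimension, for every $1<p<\infty$, for arbitrarily flat weights, and for maps arbitrarily close to the identity. In dimension at least two, every such operator with a real scalar kernel is already unstable under rotations.

We also show that any closed space of homogeneous singular integrals is exactly the space of those that are bounded on some pair of doubling weights. This classifies the rotationally stable homogeneous operators, and shows that in dimension at least two the vector Riesz transform is stable only under similarities. In particular, the two questions listed as open problems by Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero have negative answers.
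\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A weighted norm inequality may or may not survive a change of variables. We first recall what is known about this.

\subsection{Previous stability results}

With one weight, stability is the rule. Johnson and Neugebauer \cite{JoNe} described the homeomorphisms that preserve $A_p$. Tolsa \cite{Tol} proved that $L^2(\mu)$ boundedness of the Cauchy transform passes to biLipschitz images of $\mu$.

The two weight problem was taken up by Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero \cite{ALSU}, whose paper is the closest to ours. For $p=2$ they proved that all Stein elliptic Calder\'on-Zygmund operators are biLipschitz stable on pairs of $A_\infty$ weights. They also proved that iterated Riesz transforms of \emph{odd} order in $\R^n$, $n\ge2$, are rotationally unstable on pairs of doubling weights. For the Hilbert transform they obtained instability only on nondoubling measures, from an example in \cite{LaSaUr}. They asked:
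\begin{enumerate}
\item whether Riesz transforms of even order, for instance the real and imaginary parts of the Beurling transform, are stable;
\item whether the vector Riesz transform $\mathbf R$ is biLipschitz stable on doubling measures.
\end{enumerate}
Their construction was later used to disprove a scalar $T1$ theorem for $p\ne2$ in \cite{ALSU2}. Very recently the two weight inequality for $\mathbf R$ has been characterized by testing conditions, by Li, Shen, Volberg and Wick \cite{LSVW} for $p=2$, and by Li, Sawyer, Shen and Wick \cite{LSSW} for all $p$. Those conditions involve the operator itself, so they do not by themselves decide stability.

\subsection{Description of results}

A \emph{singular integral} will be a real linear operator $T$, bounded on $L^q(\R^n)$ for all $1<q<\infty$, such that $Tf(x)=\int K(x,y)f(y)\,dy$ for a.e.\ $x\notin\operatorname{supp}f$, where $|K(x,y)|\le C|x-y|^{-n}$. We allow $K$ to take values in $\R^d$, which covers complex kernels. We call $T$ a \emph{Calder\'on-Zygmund operator} if, for some $0<\eta\le 1$,
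\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C\frac{|x-x'|^\eta}{|x-y|^{n+\eta}},\qquad |x-x'|\le\tfrac12|x-y|.
\]
It is \emph{Stein elliptic} if $|K(x,x+t\mathbf u_0)|\ge c_*|t|^{-n}$ for some unit vector $\mathbf u_0$, some $c_*>0$, and all $x$ and $t\neq 0$.

Fix a smooth radially nonincreasing $\vartheta$, supported in $B(0,1)$ and equal to $1$ on $B(0,\frac12)$. For $1<p<\infty$, let $\NN_T(\sigma,\omega)$ be the supremum over $0<r_1<r_2$ of the $L^p(\sigma)\to L^p(\omega)$ norms of
\[
f\mapsto\int K(x,y)\Big[\vartheta\Big(\frac{x-y}{r_2}\Big)-\vartheta\Big(\frac{x-y}{r_1}\Big)\Big]f(y)\,d\sigma(y).
\]
Write $\Phi_*\mu(E)=\mu(\Phi^{-1}E)$. Following \cite{ALSU}, $T$ is \emph{stable} on doubling measures under a group of biLipschitz maps if $\NN_T(\Phi_*\sigma,\Phi_*\omega)$ stays bounded as long as $\NN_T(\sigma,\omega)$, the doubling constants and the biLipschitz constant of $\Phi$ do.

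Cubes are open and parallel to the axes, and we identify a weight with the measure it defines. Let $E_Iv$ be the average of $v$ on $I$, and put
\[
A_p(\sigma,\omega)=\sup_I(E_I\sigma)^{1/p'}(E_I\omega)^{1/p},\qquad
\fl(v)=\sup\Big\{\Big|\log\frac{E_Jv}{E_Iv}\Big|:\ J\subset I,\ \ell(J)\ge\tfrac12\ell(I)\Big\}.
\]
We say that $v$ is \emph{$\tau$-flat} if $\fl(v)\le\tau$. Such a weight has doubling constant at most $2^ne^\tau$, and adjacency constant, in the sense of \cite{ALSU}, at most $e^{2\tau}$.

\subsubsection{Main results}

In the following statements $1<p<\infty$ and $\tau>0$ are arbitrary. The first theorem says that \emph{all} of the operators shown in \cite{ALSU} to be stable on $A_\infty$ weights are unstable on doubling weights.

\begin{theorem}\label{main}
Let $T$ be a Stein elliptic Calder\'on-Zygmund operator on $\R^n$, $n\ge1$.
\begin{enumerate}
\item There are smooth $\tau$-flat weights $\sigma,\omega$ and a smooth biLipschitz diffeomorphism $\Phi$ with $\|D\Phi-\Id\|_\infty\le\tau$ such that
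\[
\NN_T(\sigma,\omega)<\infty\qquad\text{and}\qquad\NN_T(\Phi_*\sigma,\Phi_*\omega)=\infty.
\]
\item If $n\ge2$ and the kernel is real and scalar, there are smooth $\tau$-flat weights for which this holds with a rotation in place of $\Phi$.
\end{enumerate}
\end{theorem}

Part (1) includes the Hilbert transform and $\mathbf R$. Ellipticity cannot be dropped, since the positive kernel $(1+|x-y|^2)^{-n}$ is biLipschitz stable. Part (2) fails for complex kernels, as $|x-y|^{-n+i}$ shows.

Let $\cH$ be the space of homogeneous operators
\[
T_\Omega f=\mathrm{p.v.}\,\frac{\Omega(x/|x|)}{|x|^n}*f,\qquad \Omega\in L^\infty(\mathbb S^{n-1};\R),\quad\int\Omega=0.
\]
For these, the two weight inequalities for finitely many operators imply no others except those forced by linearity.

\begin{theorem}\label{rigid}
Let $V$ be a subspace of $\cH$ that is relatively closed in the $L^2$ operator norm, for instance a finite dimensional one. There are smooth $\tau$-flat weights with $A_p(\sigma,\omega)<\infty$ such that
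\[
\{T\in\cH:\ \NN_T(\sigma,\omega)<\infty\}=V.
\]
\end{theorem}

\begin{corollary}\label{rot}
Let $n\ge2$. The operator $T=(T_{\Omega_1},\dots,T_{\Omega_d})$ is rotationally stable on doubling measures if and only if the span of $\Omega_1,\dots,\Omega_d$ is rotation invariant. Moreover, there is a single $\tau$-flat pair such that $\NN_T(\Theta_*\sigma,\Theta_*\omega)<\infty$ exactly for the rotations $\Theta$ that preserve this span. In the unstable case these rotations form a null set.
\end{corollary}

Thus, when $n\ge2$, every iterated Riesz transform $R^\beta$, $\beta\ne0$, of odd or even order, is rotationally unstable. The same is true of the real and imaginary parts of the Beurling transform. The next corollary is a two weight counterpart of the theorem of Johnson and Neugebauer.

\begin{corollary}\label{sim}
Let $n\ge2$ and let $\Phi$ be a biLipschitz homeomorphism of $\R^n$. There is a constant $C$ with $\NN_{\mathbf R}(\Phi_*\sigma,\Phi_*\omega)\le C\,\NN_{\mathbf R}(\sigma,\omega)$ for all $\tau$-flat pairs if and only if $\Phi$ is a similarity.
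\end{corollary}

Finally, one small change of variables can destroy all of these inequalities at once.

\begin{theorem}\label{total}
There are smooth $\tau$-flat weights $\sigma,\omega$ and a smooth biLipschitz diffeomorphism $\Phi$ with $\|D\Phi-\Id\|_\infty\le\tau$ such that $\NN_T(\sigma,\omega)<\infty$ and $\NN_T(\Phi_*\sigma,\Phi_*\omega)=\infty$ for every nonzero $T\in\cH$.
\end{theorem}

\subsection{The method and its history}

Like the weights in \cite{ALSU}, ours are built from small oscillations at rapidly decreasing scales. This is Nazarov's remodeling, see \cite{NaVo}, which has roots in \cite{Bou}. Reaching large values through many small steps is a theme of Kakaroumpas and Treil \cite{KaTr}. In \cite{ALSU} the bounded operator annihilates the oscillations in the limit. This mechanism is not available for the Hilbert transform or for $\mathbf R$, which are isometries of $L^2$.

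We use instead the \emph{correlation} between an oscillation $\psi$ of $\omega$ and the transform $T\phi$ of an oscillation of $\sigma$. The dyadic analogue of this quantity appears in the work of Nazarov, Treil and Volberg \cite{NTV}. A sum of $M$ oscillations of size $M^{-1/2}$ stays bounded in $L^p(\omega)$ if the correlation vanishes, and drifts to size $\sqrt M$ otherwise. A biLipschitz map can create such oscillations by moving small pieces of $\sigma$, much as point masses are moved in \cite{LaSaUr}. We then repeat the construction many times, reusing nearly all of the mass of $\sigma$ each time. The upper bound is proved directly, without a $T1$ theorem, and this is why every $p$ is allowed.

The weak limits of $\psi_mT\phi_m$ used below, and the commutation in Lemma \ref{local}, are familiar from Tartar's H-measures \cite{Tar}. Plane waves at lacunary scales were used to test homogeneous multipliers in \cite{GMS}. The proof is organized as follows.
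\begin{itemize}
\item Section \ref{s:prelim} contains three elementary lemmas.
\item Section \ref{s:cube} states a general criterion, Theorem \ref{crit}, and constructs one generation of the weights.
\item Section \ref{s:iter} iterates the construction and proves the criterion.
\item Section \ref{s:appl} verifies its hypothesis and deduces the main results.
\end{itemize}

\subsection{Open problems}

We do not know which individual biLipschitz maps of the line preserve the inequality for the Hilbert transform on doubling pairs. We also do not treat operators of positive fractional order.

\section{Preliminaries: null sequences, flatness and two-valued weights}\label{s:prelim}

For locally bounded weights, let $N_T(\sigma,\omega)$ be the best constant in
$\|T(f\sigma)\|_{L^p(\omega)}\le N\|f\|_{L^p(\sigma)}$ for bounded compactly supported $f$. In the appendix we check that
\begin{equation}\label{trunc}
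\NN_T\le C N_T,\qquad N_T\le\NN_T+C_TA_p.
\end{equation}
Also $A_p(\Phi_*\sigma,\Phi_*\omega)\le CA_p(\sigma,\omega)$ for biLipschitz $\Phi$, because $\Phi^{-1}I$ lies in a cube of side $C\ell(I)$. So we may work with $N_T$. We write $\|T\|_q$ for the unweighted $L^q$ operator norm.

\subsection{Null sequences}

The symbol $\wk$ means weak convergence in $L^2$ of every cube. It is metrizable on bounded sets, so diagonal arguments apply. A sequence is \emph{null on $Q$} if it is uniformly bounded, vanishes outside the cube $Q$, and tends weakly to $0$.

\begin{lemma}\label{local}
Let $T$ be a singular integral, let $(h_m)$ be null on $Q$, and let $1<q<\infty$. Then $Th_m\to0$ weakly in $L^q$ and strongly in $L^q(Q^c)$, and $T(bh_m)-bTh_m\to0$ in $L^q$ for every $b\in L^\infty$. If $|h_m|\le1$ and $0\le b\in L^2(Q)$, then
\begin{equation}\label{locbound}
\limsup_m\int_Q|Th_m|^q\,b\le\|T\|_q^q\int_Qb.
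\end{equation}
\end{lemma}

\begin{proof}
The weak convergence follows from boundedness. For a cube $I$, the functions $\one_{I^c}T(\one_Ih_m)$ and $\one_IT(\one_{I^c}h_m)$ tend to $0$ a.e.\ by the kernel representation. They are bounded in $L^{2q}$ and uniformly $O(|x|^{-n})$ at infinity, so they tend to $0$ in $L^q$. This gives the convergence on $Q^c$, and the commutation for step functions $b$. For general $b$ only the norm on $Q$ is at issue. There, replacing $b$ by a step function $b'$ costs at most $C\|b-b'\|_{L^{2q}(Q)}$, uniformly in $m$.

For bounded $b$, \eqref{locbound} follows by commuting $T$ with $b^{1/q}\one_Q$. It extends to $b\in L^2(Q)$ because $|Th_m|^q$ is bounded in $L^2$.
\end{proof}

\subsection{Flatness}

Note that $\fl(v)\le\log(\sup v/\inf v)$, and that $\fl(\alpha+\beta v)\le\fl(v)$ for constants $\alpha,\beta\ge0$, not both zero.

\begin{lemma}\label{flat}
\textup{(a)} Suppose that $\log v$ is uniformly continuous, $\zeta\in C_c$, $0\le\zeta\le1$, the functions $\log\rho_m$ are uniformly bounded, and $\rho_m\wk1$. Then
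\[
\limsup_m\fl\big(v(1-\zeta+\zeta\rho_m)\big)\le\max\{\fl(v),\ \limsup_m\fl(\rho_m)\}.
\]
In particular, this bound holds for $v\rho_m$ if $\rho_m=1$ outside a fixed cube.

\textup{(b)} If $\Psi$ is a diffeomorphism with $\|D\Psi-\Id\|_\infty\le\delta\le c_n$, then $\fl(\Psi_*v)\le4\fl(v)+C_n\delta$.
\end{lemma}

\begin{proof}
(a) Given $\eps>0$, there is $r>0$ with the following property. On any cube with side at most $r$ and center $x_0$, the new weight is within a factor $e^\eps$ of $v(x_0)(1-\zeta(x_0)+\zeta(x_0)\rho_m)$. The latter has flatness at most $\fl(\rho_m)$. For larger cubes, note that $\int_Jv\zeta(\rho_m-1)\to0$ uniformly in $J$, since the functions $\one_Jv\zeta$ form a precompact subset of $L^2$. Moreover, $\int_Jv$ is bounded below when $\ell(J)\ge r/2$ and $J$ meets $\operatorname{supp}\zeta$.

(b) We have $I^-\subset\Psi^{-1}I\subset I^+$ for concentric cubes $I^\pm$ of sides $(1\pm C\delta)\ell(I)$. Hence
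$e^{-C\delta}E_{I^-}v\le E_I\Psi_*v\le e^{C\delta}E_{I^+}v$. If $J\subset I$ and $\ell(J)\ge\frac12\ell(I)$, then $J^-\subset I^+$ and $\ell(J^-)\ge\frac14\ell(I^+)$. Now compare averages along the chain $J^+,J^-,I^+,I^-$.
\end{proof}

\subsection{Almost two-valued weights}

A \emph{$Q$-weight} is a smooth positive function equal to $1$ outside a compact subset of $Q$. We write $\{v=\alpha\}^\circ$ for the interior of a level set.

\begin{lemma}\label{polar}
Let $0<\alpha<1<\beta$, and let $v$ be a $Q$-weight with $\alpha<v<\beta$ and $\fl(v)<\tau$. There are $Q$-weights $v_m\wk v$ with $\alpha\le v_m\le\beta$, $\fl(v_m)<\tau$ and
\[
\big|Q\setminus(\{v_m=\alpha\}^\circ\cup\{v_m=\beta\}^\circ)\big|\to0.
\]
\end{lemma}

\begin{proof}
Fix $\tau'\in(\fl(v),\tau)$ and $0<\kappa<1$ with $\log\frac{1+\kappa}{1-\kappa}<\tau'$. Given a small $\eps>0$, take $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$ and $|Q\cap\{\zeta<1\}|<\eps$. Let
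\[
q(t)=\frac{(t-\alpha)(\beta-t)}{\beta-\alpha}\le\min(t-\alpha,\beta-t),\qquad \alpha\le t\le\beta,
\]
and consider the step $v\mapsto v+\kappa\zeta q(v)\cos(\lambda x_1)$. It preserves $\alpha<v<\beta$. For large $\lambda$ it is weakly as small as we please, and it preserves $\fl(v)<\tau'$ by Lemma \ref{flat}(a). It increases $\int_Qv^2$ by $\frac{\kappa^2}2\int\zeta^2q(v)^2+o(1)$.

Since $\int_Qv^2\le\beta^2|Q|$, finitely many steps bring $\int\zeta^2q(v)^2$ below any prescribed positive number. Thus we can make $v$ lie within $\eps$ of $\{\alpha,\beta\}$ on $Q$, off a set of measure $2\eps$. Compose $v$ with a smooth map $\varphi$ of $[\alpha,\beta]$ into itself that fixes $1$, sends $[\alpha,\alpha+2\eps]$ to $\alpha$ and $[\beta-2\eps,\beta]$ to $\beta$, and satisfies $|\varphi(t)-t|\le3\eps$. This changes the flatness by $O(\eps/\alpha)$. Let $\eps\to0$.
\end{proof}

\section{Separated families and the construction on one cube}\label{s:cube}

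\subsection{A criterion for instability}

For $z\in\R^n$, let $S^z$ be the conjugate of $S$ by translation, with kernel $K(x+z,y+z)$. We write $\phi^1$ for the first component of $\phi$, so that $\phi^1=\phi$ when $\phi$ is scalar.

\begin{definition}\label{sep}
Let $\cT$ be a family of scalar singular integrals, and $\cS$ a family of $\R^d$-valued ones. We say that $\cS$ is \emph{separated} from $\cT$, with constant $0<c_0\le1$, if for every cube $Q$ and every $z\in\R^n$ there are sequences $(\phi_m),(\psi_m)$ as follows. They are null on $Q$, smooth in $Q$ and bounded by $1$; the $\psi_m$ are scalar, and $\psi_m\phi_m\wk0$. For each $S\in\cS$, some component $U$ of $S^z$ satisfies
\begin{equation}\label{corr}
\liminf_m\int\psi_m\,U\phi_m^1\ge c_0|Q|.
\end{equation}
Finally, one of the following holds, the same one for all $Q$ and $z$.
\begin{itemize}
\item[(I)] The $\phi_m$ are scalar, and $\psi_mT\phi_m\wk0$ for each $T\in\cT$.
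\item[(II)] $\phi_m=\nabla\theta_m$ in $Q$, where $\theta_m\to0$ uniformly.
\end{itemize}
\end{definition}

Note that type (II) imposes no condition on $\cT$.

\begin{theorem}\label{crit}
Let $p\ge2$ and $\tau>0$. Suppose that the families $\cT,\cS_1,\cS_2,\dots$ are each bounded in the $L^2$ operator norm and precompact in the $L^p$ operator norm, and that each $\cS_k$ is separated from $\cT$. Then there are smooth weights $\sigma,\omega$ and a smooth biLipschitz diffeomorphism $\Phi$ with $\|D\Phi-\Id\|_\infty\le\tau$ such that $\sigma,\omega,\Phi_*\sigma,\Phi_*\omega$ are $\tau$-flat, $A_p(\sigma,\omega)<\infty$, and
\[
\NN_T(\sigma,\omega)<\infty\quad(T\in\cT),\qquad\NN_S(\Phi_*\sigma,\Phi_*\omega)=\infty\quad\Big(S\in\bigcup_k\cS_k\Big).
\]
If all of the separations are of type \textup{(I)}, then $\Phi=\id$.
\end{theorem}

Until Subsection \ref{ss:glue} we fix $p\ge2$, a small $\tau>0$, and \emph{finite} families $\cT,\cS$ that are separated with constant $c_0$. Let $C_0\ge1$ bound their $L^2$ and $L^p$ operator norms. The constants $c,C$ depend only on $n,p,\tau,c_0,C_0$. In particular, they do not depend on the sizes of the families, or on the parameters $\Gamma,\Lambda$ below. Estimates involving $T$ or $S$ are asserted for all $T\in\cT$ and $S\in\cS$.

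A \emph{triple} $(u,w,\gamma)$ on $Q$ consists of two $Q$-weights and a function $\gamma\in C_c^\infty(Q)$ with $|\nabla\gamma|\le\frac12$. The associated diffeomorphism $\Psi=\id+\gamma e_1$ maps $Q$ onto itself. We say that there are \emph{nearly trivial} triples with some property if there is a sequence of such triples along which $\log u$ and $\log w$ are uniformly bounded, $u\wk1$, $w\wk1$, and $\gamma\to0$ uniformly. Then also $\Psi_*u\wk1$ and $\Psi_*w\wk1$. In type (I), every $\gamma$ that we construct will be zero.

\subsection{Producing a drift}

\begin{lemma}\label{drift}
For every $\Gamma>1$ there is $\Lambda_0=\Lambda_0(\Gamma,n,p,\tau,c_0,C_0)>2$ such that, for every $Q$ and $z$, there are nearly trivial triples on $Q$ with
\[
\tfrac12<u<2,\qquad\tfrac12<w<\Lambda_0,\qquad\fl(u),\fl(w)<\tau,\qquad|\nabla\gamma|\le\tfrac\tau2,
\]
\begin{equation}\label{seed}
\int_Q|T(u-1)|^p\,w\le C|Q|,\qquad\int_Q|S^z(\Psi_*u-1)|^p\,\Psi_*w\ge\Gamma|Q|.
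\end{equation}
\end{lemma}

\begin{proof}
Take $\phi_m,\psi_m$ from Definition \ref{sep}. After passing to a subsequence, $\psi_mU\phi_m^1\wk\beta_U$ for each of the finitely many $U$ in \eqref{corr}. We have $\int_Q\beta_U\ge c_0|Q|$, and $|\beta_U|\le C_0$ by \eqref{locbound} and Cauchy-Schwarz. Choose $\zeta\in C_c^\infty(Q)$, $0\le\zeta\le1$, with $\int\zeta^2\beta_U>\frac34c_0|Q|$ for all these $U$. Put
\[
\kappa=\frac\tau{32},\qquad a=\Big(\frac{c_0}{48C_0M}\Big)^{1/2},\qquad\chi(v)=1-4|v|^2,
\]
where the integer $M$ is so large that $2a\le\kappa$. Starting from $v=0$ and $W=1$, we perform $M$ steps of the form
\begin{equation}\label{step}
v'=v+a\zeta\chi(v)\phi_m,\qquad W'=W(1+\kappa\zeta\psi_m).
\end{equation}
At each step $m$ is chosen large, depending on the earlier steps.

Since $1-2|v'|\ge(1-4a)(1-2|v|)$, we always have $|v|<\frac12$. Also $W\le2^M$. As $m\to\infty$ we have $v'\wk v$ and $W'\wk W$, and the relative changes in $1+v^1$ and $W$ are at most $\kappa$. Hence we can keep $(v,W)$ weakly as close to $(0,1)$ as we please. Using Lemma \ref{flat}(a), we can also maintain
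\[
\fl(1+v^1),\ \fl(W)<\frac\tau8,\qquad\int_QW<2|Q|,\qquad\int\zeta^2\beta_UW>\frac34c_0|Q|.
\]

\emph{The size of $v$.} Since $\phi_m\wk0$ and $\psi_m\phi_m\wk0$, the cross term in $\int|v'|^2W'$ tends to zero. So $\int|v'|^2W'\le\int|v|^2W+2a^2|Q|+o(1)$, and we can ensure $\int|v|^2W\le3Ma^2|Q|$ throughout.

\emph{The drift.} By Lemma \ref{local}, $U(v')^1=Uv^1+a\zeta\chi(v)U\phi_m^1+o(1)$ in $L^2$. So the increment of $\int_QW\,Uv^1$ in one step tends to
\[
a\kappa\int\zeta^2\chi(v)\beta_UW\ge a\kappa\Big(\frac34c_0-12C_0Ma^2\Big)|Q|=\frac12a\kappa c_0|Q|.
\]
After $M$ steps we have $\int_QW\,Uv^1\ge c\sqrt M|Q|$. H\"older's inequality then gives
\begin{equation}\label{big}
\int_Q|S^zv^1|^p\,W\ge cM^{p/2}|Q|.
\end{equation}

\emph{Type} (I). Let $H(y)=(1+y^2)^{p/2}$. Since $p\ge2$,
\[
H(y+t)\le H(y)+H'(y)t+C\big(t^2H(y)+|t|^p\big).
\]
By Lemma \ref{local}, $Tv'=Tv+a\zeta\chi(v)T\phi_m+o(1)$ in $L^p$. Apply the inequality with $y=Tv$ and $t=a\zeta\chi(v)T\phi_m$, and integrate over $Q$ against $W'$. The linear term tends to zero, because $T\phi_m\wk0$ and $\psi_mT\phi_m\wk0$. For the remainder use $W'\le2W$, $H\ge1$ and \eqref{locbound}. We get
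\[
\limsup_m\int_QH(Tv')W'\le(1+Ca^2)\int_QH(Tv)W.
\]
As $Ma^2\le1$, we can arrange that $\int_Q|Tv|^pW\le C|Q|$ at the end. Take $u=1+v$, $w=\frac12(1+W)$ and $\gamma=0$. Then \eqref{seed} holds if $M$ is large in terms of $\Gamma$, and we may take $\Lambda_0=2^{M+1}$.

\emph{Type} (II). Here we keep $v=\nabla g$ with $g\in C_c^\infty(Q)$, by taking $g'=g+a\zeta\chi(v)\theta_m$. The function $\nabla g'$ differs from $v'$ in \eqref{step} by a term that tends to $0$ uniformly. This affects nothing in the proof of \eqref{big}, and $g$ is uniformly as small as we please.

Let $\Upsilon=\id+\delta ge_1$, where $\delta$ is a small dimensional multiple of $\tau$. Its inverse has the form $\Psi=\id+\gamma e_1$, with $\gamma=-\delta g\circ\Psi$ and $|\nabla\gamma|\le\delta$. Take $u=1$ and $w=\frac12(1+\Upsilon_*W)$. Then $\fl(w)<\tau$ by Lemma \ref{flat}(b), and $w<2^{M+1}$. The first inequality in \eqref{seed} is trivial. The second follows from \eqref{big} for large $M$, because
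\[
\Psi_*u=\det D\Upsilon=1+\delta v^1,\qquad\Psi_*w\ge\tfrac12W.\qedhere
\]
\end{proof}

\subsection{Recovering the mass}

We next refine these triples. The aim is to put almost all of the mass of $u$ on a set where $u$ is constant, $u^{p-1}w=1$, and $\Psi$ is locally a translation. The construction can be restarted on that set. From now on
\[
s=2^{n+1}.
\]

\begin{lemma}\label{block}
Let $\Gamma\ge C$ and $\Lambda\ge\Lambda_0$. For every $Q$ and $z$ there are nearly trivial triples on $Q$, each with an open set $G\subset Q$, such that
\begin{itemize}
\item[(a)] $\Lambda^{-n-1}\le u\le s$, $\ s^{1-p}\le w\le\Lambda$, $\ \fl(u),\fl(w)<\tau$, and $|\nabla\gamma|\le\tau$;
\item[(b)] $u=s$, $w=s^{1-p}$ and $\nabla\gamma=0$ on $G$, while $\int_{Q\setminus G}u\le C|Q|/\Lambda$;
\item[(c)] $\int_Q|T(u-1)|^p\,w\le C|Q|$;
\item[(d)] $\int_{\Psi(Q\setminus G)}|S^z(\Psi_*u-1)|^p\,\Psi_*w\ge c\Gamma|Q|$.
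\end{itemize}
\end{lemma}

\begin{proof}
Start with a triple from Lemma \ref{drift} with $\int_Qw<2|Q|$. We modify it three times. Each change is as small as we please, weakly for the weights and uniformly for $\gamma$.

First apply Lemma \ref{polar} to $w$ with $\alpha=s^{1-p}$ and $\beta=\Lambda$, and rename the result $w$. Since $u$ and $\Psi$ are fixed, \eqref{seed} persists up to a factor $2$, and we keep $\int_Qw<2|Q|$. By Chebyshev's inequality we can make $G^1=\{w=s^{1-p}\}^\circ$ satisfy $|Q\setminus G^1|\le3|Q|/\Lambda$. From now on $w$ is fixed.

Second, apply Lemma \ref{polar} to $u$ with $\alpha=1/\Lambda$ and $\beta=2$. We obtain $u'$ such that $G^2=\{u'=2\}^\circ$ satisfies $\int_{Q\setminus G^2}u'\le2|Q|/\Lambda$.

Third, write $Q=Q_1\times\dots\times Q_n$. Apply Lemma \ref{polar} in one dimension to the constant $1$ on $Q_i$, with $\alpha=1/\Lambda$ and $\beta=2$. This gives $\rho_{i,m}\wk1$ with $\fl(\rho_{i,m})<\tau/(2n)$. Then $\rho_m(x)=\prod_i\rho_{i,m}(x_i)$ satisfies $\rho_m\wk1$ and $\fl(\rho_m)\le\tau/2$. Choose $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$ and $|Q\setminus\{\zeta=1\}^\circ|\le|Q|/\Lambda$. Set
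\[
u_m=u'(1-\zeta+\zeta\rho_m),\qquad\gamma_m=\gamma\circ P_m,\qquad P_m(x)=\Big(\int_0^{x_i}(2-\rho_{i,m})\Big)_{i=1}^n.
\]
Then $P_m\to\id$ uniformly and $\|DP_m\|_\infty\le2$. So for large $m$, $(u_m,w,\gamma_m)$ is a triple, and it satisfies (a) by Lemma \ref{flat}(a). Moreover, $DP_m=0$ on
\[
G^3=\{\zeta=1\}^\circ\cap\prod_i\{\rho_{i,m}=2\}^\circ.
\]
Thus the identities in (b) hold on $G=G^1\cap G^2\cap G^3$. Apart from a set of measure $|Q|/\Lambda+o(1)$, at each point of $Q\setminus G^3$ we have $\zeta=1$ and some $\rho_{i,m}=1/\Lambda$, and therefore $u_m\le s/\Lambda$. Together with $u_m\le2^nu'\le s$, this proves the last part of (b).

Diagonalizing over the last two steps, we obtain triples $(u_m,w,\gamma_m)$ that satisfy (a) and (b), with $u_m\wk u$ and $\gamma_m\to\gamma$ uniformly. Since $|u_m-u|\le s$, \eqref{locbound} gives
\[
\limsup_m\int_Q|T(u_m-u)|^pw\le C\int_Qw\le C|Q|,
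\]
and (c) follows from \eqref{seed}.

Let $\Psi_m=\id+\gamma_me_1$. The sequence $\Psi_{m*}u_m-\Psi_*u$ is null on $Q$, as one sees by testing on continuous functions. The Jacobians lie in $[\frac12,\frac32]$ and $w$ is continuous, so $\Psi_{m*}w\ge\frac14\Psi_*w$ for large $m$. Weak lower semicontinuity of the norm now gives
\[
\liminf_m\int_Q|S^z(\Psi_{m*}u_m-1)|^p\,\Psi_{m*}w\ge\frac\Gamma8|Q|.
\]
On $\Psi_m(G)$ we have $\Psi_{m*}w\le1$, so this set contributes at most $C|Q|$ by the unweighted bound for $S$. This proves (d).
\end{proof}

\section{Boundedness properties of the iterated weights}\label{s:iter}

\subsection{Overview}

We repeat Lemma \ref{block} for $\Lambda$ generations. Each generation loses only a fraction $C/\Lambda$ of the mass of $\sigma$, so each contributes $c\Gamma$ to a testing integral for $S$. For $T$ there are two kinds of terms. The averages of a function $f$ cost $C$ in each generation, by (c). The remaining parts of $f$ cost the crude bound $C\Lambda$, but they are summable over the generations.

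\begin{proposition}\label{iter}
Let $\Gamma\ge C$, and let $\Lambda\ge\max(\Lambda_0,C)$ be an integer. On every unit cube $Q_0$ there are nearly trivial triples $(\sigma,\omega,\gamma)$ with
\[
\sigma\le s^\Lambda,\quad\omega\le\Lambda,\quad\sigma(Q_0),\omega(Q_0)<2,\quad\fl(\sigma),\fl(\omega)<2\tau,\quad|\nabla\gamma|\le\tau,
\]
such that, with $\Phi=\id+\gamma e_1$,
\begin{equation}\label{gap}
A_p(\sigma,\omega)^p+N_T(\sigma,\omega)^p\le C\Lambda,\qquad\int_{Q_0}|S\Phi_*(\one_{Q_0}\sigma)|^p\,\Phi_*\omega\ge c\Gamma\Lambda.
\end{equation}
\end{proposition}

The proof occupies the next two subsections. Put $\eps=s^{-\Lambda}/\Lambda$.

\subsection{The iteration and the lower bound}

For $0\le j\le\Lambda$ we construct triples $(\sigma_j,\omega_j,\gamma_j)$ on $Q_0$, with maps $\Phi_j=\id+\gamma_je_1$, and decreasing open sets $G_j$, such that
\begin{equation}\label{live}
\sigma_j=s^j,\qquad\omega_j=s^{(1-p)j},\qquad\nabla\gamma_j=0\qquad\text{on }G_j.
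\end{equation}
We start with $(1,1,0)$ and $G_0=Q_0$. Suppose that stage $j<\Lambda$ has been built.

Choose a finite union $D_j\subset G_j$ of closed dyadic cubes. We take it so large that $|D_0|\ge\frac12$ and, when $j\ge1$,
\begin{equation}\label{loss}
\sigma_j(Q\setminus D_j)\le Cs^{j-1}|Q|/\Lambda\qquad(Q\in\cQ_{j-1}).
\end{equation}
Here $\cQ_{j-1}$ is the family of cubes used in the previous stage, and the choice is possible by Lemma \ref{block}(b). Subdivide $D_j$ into a family $\cQ_j$ of equal dyadic cubes. Let $\mathbb E_j$ replace a function by its averages on these cubes, and by zero off $D_j$. We take the cubes so small that
\begin{equation}\label{compact}
\|\one_{G_j^c}T(\one_{D_j}-\mathbb E_j)\|_p\le\eps.
\end{equation}
To see that this is possible, note that $D_j$ has positive distance from $G_j^c$. So $\one_{G_j^c}(x)K(x,y)\one_{D_j}(y)$ belongs to $L^p_x(L^{p'}_y)$, and its dyadic averages in $y$ converge to it in that norm.

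On each $Q\in\cQ_j$ the map $\Phi_j$ is a translation, by $z_Q$ say. Take $(u_Q,w_Q,\gamma_Q)$ and $G_Q$ from Lemma \ref{block} for $Q$ and $z_Q$, and set
\[
\sigma_{j+1}=\sigma_j\prod_Qu_Q,\quad\omega_{j+1}=\omega_j\prod_Qw_Q,\quad\gamma_{j+1}=\gamma_j+\sum_Q\gamma_Q,\quad G_{j+1}=\bigcup_QG_Q.
\]
Then \eqref{live} persists, $\sigma_{j+1}\le s^{j+1}$, and $\omega_{j+1}\le\Lambda$. Also $|\nabla\gamma_{j+1}|\le\tau$, since at each point at most one of the gradients being added is nonzero. Write
\[
F_j=G_j\setminus G_{j+1},\qquad\tilde\sigma_j=\Phi_{j*}(\one_{Q_0}\sigma_j),\qquad\tilde\omega_j=\Phi_{j*}\omega_j.
\]
We claim that, by taking the new triples close enough to the trivial one, we can ensure the following.
\begin{itemize}
\item[(i)] $\fl(\sigma_{j+1}),\fl(\omega_{j+1})<2\tau$ and $A_p(\sigma_{j+1},\omega_{j+1})^p<s^p\Lambda$.
\item[(ii)] $\sigma_{j+1}(Q_0),\omega_{j+1}(Q_0)<2$, and $|E_Q\sigma_{j+1}-s^i|<\eps$ for $Q\in\cQ_i$, $i\le j$.
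\item[(iii)] $\int_{G_j}|T(h\sigma_{j+1})|^p\omega_{j+1}\le Cs^j\int|h|^p$ whenever $h=\mathbb E_jh$.
\item[(iv)] $\int_{\Phi_{j+1}(F_i)}|S\tilde\sigma_{j+1}|^p\,\tilde\omega_{j+1}>c\Gamma$ for $i\le j$.
\end{itemize}
Assume these at the earlier stages. Limits below are taken as the new triples tend to the trivial one.

\emph{Proof of} (i) \emph{and} (ii). For flatness, choose the triples one cube at a time and use Lemma \ref{flat}(a). For $A_p$, cubes that miss $D_j$ are unaffected. Sufficiently small cubes that meet $D_j$ lie in $G_j$, where $\sigma_{j+1}\le s^{j+1}$ and $\omega_{j+1}\le\Lambda s^{(1-p)j}$. They contribute at most $s^{p-1}\Lambda$. On the remaining cubes the new averages converge uniformly to the old ones. Property (ii) follows from weak convergence.

\emph{Proof of} (iii). Let $h_Q$ be the value of $h$ on $Q$, and let $W=\prod w_Q$. The left side equals
\[
s^j\int_{G_j}\Big|Th+\sum_Qh_QT(u_Q-1)\Big|^pW.
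\]
We have $W\wk1$, and $T(u_Q-1)\to0$ in $L^p(Q^c)$ by Lemma \ref{local}. So the integral is at most
\[
C\int|Th|^p+C\sum_Q|h_Q|^p\int_Q|T(u_Q-1)|^pw_Q+o(1)\le C\int|h|^p+o(1),
\]
by Lemma \ref{block}(c). The error is uniform on the unit sphere of the finite dimensional space of such $h$.

\emph{Proof of} (iv). If $i<j$, the map and the second weight are unchanged on $F_i$, and $\tilde\sigma_{j+1}\wk\tilde\sigma_j$. So the strict inequality persists by weak lower semicontinuity.

Now let $i=j$. By \eqref{loss} and (ii), $s^k|D_k|\ge(1-C/\Lambda)s^{k-1}|D_{k-1}|$ for $1\le k\le j$. Hence
\[
s^j|D_j|\ge\tfrac12(1-C/\Lambda)^\Lambda\ge c.
\]
The difference $\tilde\sigma_{j+1}-\tilde\sigma_j$ is supported in the disjoint cubes $Q+z_Q$. On such a cube it is the translate of $s^j(\Psi_{Q*}u_Q-1)$, while $\tilde\omega_{j+1}$ is the translate of $s^{(1-p)j}\Psi_{Q*}w_Q$. Let $Y=\Phi_{j+1}(D_j\setminus G_{j+1})$. Lemmas \ref{local} and \ref{block}(d) give
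\[
\int_Y|S(\tilde\sigma_{j+1}-\tilde\sigma_j)|^p\,\tilde\omega_{j+1}\ge c\Gamma s^j|D_j|-o(1).
\]
On the other hand, $Y\subset\Phi_j(D_j)$, and there $\tilde\omega_{j+1}\wk s^{(1-p)j}$. Since $\tilde\sigma_j\le2s^j$ and $\int\tilde\sigma_j<2$,
\[
\limsup\int_Y|S\tilde\sigma_j|^p\,\tilde\omega_{j+1}\le Cs^{(1-p)j}\int\tilde\sigma_j^p\le C.
\]
As $Y\subset\Phi_{j+1}(F_j)$ and $\Gamma$ is large, (iv) follows.

Let $(\sigma,\omega,\gamma)$ be the triple at stage $\Lambda$. It can be taken nearly trivial, since each stage is as small a change as we please. Summing (iv) over the $\Lambda$ disjoint sets $F_i$ proves the lower bound in \eqref{gap}.

\subsection{The upper bound}

Put $F_{-1}=Q_0^c$, $F_\Lambda=G_\Lambda$ and $D_\Lambda=D_{\Lambda+1}=\emptyset$. The sets $F_{-1},\dots,F_\Lambda$ partition $\R^n$. On $F_j$ we have $\sigma\le s^{j+1}$ and $\omega\le\Lambda s^{(1-p)j}$. Thus for any $g\in L^p$,
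\begin{equation}\label{crude}
\int_{F_j}|Tg|^p\omega\le C\Lambda s^{(1-p)j}\int|g|^p.
\end{equation}

Let $\|f\|_{L^p(\sigma)}=1$. Let $f_j$ equal the $\sigma$-average of $f$ on each cube of $\cQ_j$, and zero off $D_j$. Put $f_{-1}=0$. By (ii), $s^j|Q|\le2\sigma(Q)$ for $Q\in\cQ_j$, and therefore
\begin{equation}\label{mart}
s^j\int|f_j|^p\le2,\qquad\sum_js^{j+1}\int_{D_{j+1}}|f_{j+1}-f_j|^p\le C.
\end{equation}
The first inequality is Jensen's. For the second, note that the functions $(f_{j+1}-f_j)\one_{D_{j+1}}$ are restrictions of the $\sigma$-martingale differences of $f$ on $Q_0$, for the filtration generated by $\cQ_0,\cQ_1,\dots$. So the map from $f$ to this sequence is bounded from $L^q(\sigma)$ to $\ell^q(L^q(\sigma))$, with norm at most $2$, for $q=2$ and $q=\infty$. Since $p\ge2$, we may interpolate.

To estimate $T(f\sigma)$ on $F_j$, write $f\sigma=g_j^1+\dots+g_j^5$, where
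\begin{gather*}
g_j^1=f\sigma\one_{D_{j+1}^c},\qquad g_j^2=f\sigma\one_{D_{j+1}}-s^{j+1}f_{j+1},\qquad g_j^3=s^{j+1}(f_{j+1}-f_j)\one_{D_{j+1}},\\
g_j^4=-f_j\sigma_{j+1}\one_{D_j\setminus D_{j+1}},\qquad g_j^5=f_j\sigma_{j+1}.
\end{gather*}
This identity holds because $\sigma_{j+1}=s^{j+1}$ on $D_{j+1}$. For $j=-1$ the last two terms are absent. For $j\ge\Lambda-1$ we have $f\sigma=g_j^1$, and we use only this term.

\emph{First term.} The set $D_{j+1}^c$ is covered by the $F_i$ with $i\le j+1$. By \eqref{crude},
\[
\sum_j\int_{F_j}|Tg_j^1|^p\omega\le C\Lambda\sum_i\Big(\int_{F_i}|f|^p\sigma\Big)\sum_{j\ge i-1}s^{(p-1)(i+1-j)}\le C\Lambda.
\]

\emph{Second term.} We have
\[
g_j^2=(\one_{D_{j+1}}-\mathbb E_{j+1})(f\sigma)+f_{j+1}(\mathbb E_{j+1}\sigma-s^{j+1}).
\]
Since $F_j\subset G_{j+1}^c$ and $\|f\sigma\|_{L^p}\le s^\Lambda$, \eqref{compact}, (ii) and \eqref{mart} give $\|Tg_j^2\|_{L^p(F_j)}\le C\eps s^\Lambda=C/\Lambda$. As $\omega\le\Lambda$, we get $\int_{F_j}|Tg_j^2|^p\omega\le C$.

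\emph{Third term.} By \eqref{crude} and \eqref{mart}, $\sum_j\int_{F_j}|Tg_j^3|^p\omega\le C\Lambda$.

\emph{Fourth term.} By \eqref{crude}, the bound $\sigma_{j+1}\le s^{j+1}$, \eqref{loss} and \eqref{mart},
\[
\int_{F_j}|Tg_j^4|^p\omega\le C\Lambda\int_{D_j\setminus D_{j+1}}|f_j|^p\sigma_{j+1}\le Cs^j\int|f_j|^p\le C.
\]

\emph{Fifth term.} We have $\omega=\omega_{j+1}$ on $F_j$. So (iii) and \eqref{mart} give $\int_{F_j}|Tg_j^5|^p\omega\le C$.

There are $\Lambda+2$ values of $j$, so $\int|T(f\sigma)|^p\omega\le C\Lambda$. This proves Proposition \ref{iter}.\qed

\subsection{A single pair of weights: proof of Theorem \ref{crit}}\label{ss:glue}

Proposition \ref{iter} extends to precompact families. Indeed, $\Lambda$ does not depend on the finite subfamilies chosen, and $\sigma\le s^\Lambda$, $\omega\le\Lambda$. So $N_T(\sigma,\omega)$, and the $p$th root of the integral in \eqref{gap}, are Lipschitz functions of the operator in $\|\cdot\|_p$, with a constant known in advance. It therefore suffices to apply the proposition to fine enough finite nets.

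List the families $\cS_k$ so that each occurs infinitely often. Apply the proposition to the $i$th entry with $\Gamma$ large, and multiply the second weight by a small constant. We obtain numbers $0<t_i\le2^{-ip}$ with the following property. On any unit cube $Q_i$ there are nearly trivial triples $(\sigma_i,\omega_i,\gamma_i)$ as in the proposition, with
\begin{equation}\label{pieces}
A_p(\sigma_i,t_i\omega_i)+N_T(\sigma_i,t_i\omega_i)\le2^{-i},\qquad t_i\int_{Q_i}|S\Phi_{i*}(\one_{Q_i}\sigma_i)|^p\,\Phi_{i*}\omega_i\ge i
\end{equation}
for all $T\in\cT$ and all $S$ in the $i$th family.

Choose a smooth radial weight $\omega_0\le1$ with $|\nabla\log\omega_0|\le c_n\tau/(1+|x|)$ that equals $t_i$ on disjoint balls $B(x_i,r_i)$, where $r_i\ge10n$ and $r_i^{n(1-p)}\le2^{-ip}$. This is possible because $\int^\infty dr/r=\infty$. If $c_n$ is small, then $\fl(\omega_0)<\tau$. Indeed, let $x^*$ be a point of $\overline I$ farthest from the origin, and let $\rho(x)=(1+|x^*|)/(1+|x|)$. On $I$ we have $\rho^{-c_n\tau}\le\omega_0/\omega_0(x^*)\le\rho^{c_n\tau}$. Since $E_I\rho^{1/2}\le C_n$, the claim follows from Jensen's inequality.

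Center $Q_i$ at $x_i$, and set
\[
\sigma=\prod_{i\ge1}\sigma_i,\qquad\omega=\omega_0\prod_{i\ge1}\omega_i,\qquad\Phi=\id+\sum_{i\ge1}\gamma_ie_1.
\]
Choosing the triples successively, Lemma \ref{flat} shows that $\sigma,\omega$ and their pushforwards are $C_n\tau$-flat. This suffices, since $\tau$ is arbitrary. The $A_p$ condition holds on cubes of side at most $1$ by \eqref{pieces}. It holds on larger cubes because all unit cubes have bounded $\sigma$ and $\omega$ measure. Testing on $\one_{Q_i}$ shows that $N_S(\Phi_*\sigma,\Phi_*\omega)=\infty$ for all $S\in\bigcup\cS_k$.

Now let $T\in\cT$, and let $Z$ be the complement of $\bigcup Q_i$. Write
\[
T=\one_ZT\one_Z+\sum_i\one_ZT\one_{Q_i}+\sum_i\one_{Q_i}T.
\]
The first operator satisfies the two weight inequality, since $\sigma=1$ and $\omega\le1$ on $Z$. In the $i$th term of either sum, the part with both variables in $3Q_i$ has norm at most $2^{-i}$ by \eqref{pieces}. By the size of the kernel and H\"older's inequality, the remaining parts have norms at most $C_T$ times
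\[
\sigma(Q_i)^{\frac1{p'}}\Big(\int_{Z\setminus3Q_i}\frac{\omega_0(x)\,dx}{|x-x_i|^{np}}\Big)^{\frac1p}
\qquad\text{and}\qquad
\omega(Q_i)^{\frac1p}\Big(\int_{(3Q_i)^c}\frac{\sigma(y)\,dy}{|y-x_i|^{np'}}\Big)^{\frac1{p'}}.
\]
Both quantities are $O(2^{-i})$, by the choice of $t_i$ and $r_i$. Hence $N_T(\sigma,\omega)<\infty$, and \eqref{trunc} completes the proof.\qed

\section{Stein elliptic and homogeneous operators}\label{s:appl}

For a scalar operator, the norm of $T$ for $(\sigma,\omega,p)$ equals that of $T^*$ for $(\omega,\sigma,p')$, and the same symmetry holds for $A_p$. The hypotheses of Theorems \ref{main}, \ref{rigid} and \ref{total} are preserved by taking adjoints componentwise. So in proving them we may assume that $p\ge2$ and use Theorem \ref{crit}.

\subsection{Random signs and dipoles}

\begin{lemma}\label{signs}
For each $m$, let $\mathcal R_m$ be a family of disjoint balls in $Q$ of radius $r_m$, where $r_m\to0$. For $R\in\mathcal R_m$, let $\phi_R,\psi_R\in C_c^\infty(R)$ have mean zero and be bounded by $1$. Given finitely many scalar singular integrals $U$, there are signs $\epsilon_R$ such that $\phi_m=\sum\epsilon_R\phi_R$ and $\psi_m=\sum\epsilon_R\psi_R$ are null on $Q$ and, for each $U$,
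\[
\psi_mU\phi_m-\sum_{R\in\mathcal R_m}\psi_RU\phi_R\wk0.
\]
\end{lemma}

\begin{proof}
The sequences are null for any choice of signs, and the displayed difference is bounded in $L^2$. Its integral over a cube $I$ is $X_I=\sum_{R\ne R'}\epsilon_R\epsilon_{R'}\int_I\psi_{R'}U\phi_R$. For independent random signs,
\[
\mathbb EX_I^2\le2\sum_{R,R'}|R'|\int_{R'}|U\phi_R|^2\le Cr_m^n\|U\|_2^2|Q|.
\]
Enumerate the dyadic cubes as $I_1,I_2,\dots$, and choose signs for which $\sum_U\sum_l2^{-l}X_{I_l}^2$ is at most its mean.
\end{proof}

Fix a nonzero $0\le b_0\in C_c^\infty(B(0,1))$ with small $C^1$ norm, and a small $\eps>0$. Given $x\ne y$, let $r=|x-y|$ and $b=b_0(\cdot/(\eps r))$. Choose $e=\pm e_1$ with $e\cdot(y-x)\ge0$, and put
\[
\phi_{x,y}=b(\cdot-y)-b(\cdot-y-re/\eps),\qquad\psi_{x,y}=b(\cdot-x)-b(\cdot-x+re/\eps).
\]
These functions have mean zero and are supported in $B(x,2r/\eps)$. Integrating in the first variable gives $\phi_{x,y}=\partial_1\theta_{x,y}$, where $|\theta_{x,y}|\le r$ and $|\nabla\theta_{x,y}|\le1$. The function $\theta_{x,y}$ is supported within $\eps r$ of the segment $[y,y+re/\eps]$, and hence away from the support of $\psi_{x,y}$.

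Among the four pairs consisting of a center of $\psi_{x,y}$ and a center of $\phi_{x,y}$, all except $(x,y)$ are at distance at least $r/\eps$. So for a scalar Calder\'on-Zygmund operator $U$ with kernel $K_U$,
\begin{equation}\label{dipole}
\int\psi_{x,y}\,U\phi_{x,y}=\Big(\int b\Big)^2\big(K_U(x,y)+O(\eps^\eta r^{-n})\big).
\end{equation}

\subsection{BiLipschitz maps: proof of Theorem \ref{main}(1)}

Let $\cT$ consist of the components of $T$, and let $\cS=\{T\}$. Given $Q$ and $z$, fill a fixed proportion of $Q$ with disjoint balls of radius $r_m\to0$. For such a ball $R$, let $x$ be its center and let $y=x+\frac12\eps r_m\mathbf u_0$. If $\eps$ is small, ellipticity and \eqref{dipole} give a component $U$ of $T^z$ and a choice $\psi_R=\pm\psi_{x,y}$ with
\[
\int\psi_R\,U\partial_1\theta_{x,y}\ge c|R|.
\]
Here $c$ is independent of $Q$, $z$ and $m$. Keep only the balls belonging to the most frequent component, and pass to a subsequence along which that component is fixed. Take the signs from Lemma \ref{signs}, with $\phi_R=\partial_1\theta_{x,y}$, and let $\theta_m=\sum_R\epsilon_R\theta_{x,y}$. Then $\nabla\theta_m$ and $\psi_m$ are null, $\psi_m\nabla\theta_m=0$, and \eqref{corr} holds. This is a separation of type (II), and Theorem \ref{crit} applies.\qed

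\subsection{Rotations: proof of Theorem \ref{main}(2)}

For a rotation $\Theta$, let $T^\Theta$ be the conjugate of $T$ with kernel $K(\Theta x,\Theta y)$. Then
\begin{equation}\label{conj}
\NN_{T^\Theta}(\sigma,\omega)=\NN_T(\Theta_*\sigma,\Theta_*\omega).
\end{equation}
Since $n\ge2$, finitely many rotations suffice to bring every direction close to $\mathbf u_0$. By smoothness of $K$, there is thus a finite set $\mathcal O$ of rotations with
\[
\max_{\Theta\in\mathcal O}|K(\Theta x,\Theta y)|\ge\tfrac12c_*|x-y|^{-n}\qquad\text{for all }x\ne y.
\]
Let $S=(T^\Theta)_{\Theta\in\mathcal O}$. By Theorem \ref{crit} and \eqref{conj}, it suffices to show that $\{S\}$ is separated from $\{T\}$ with type (I).

We claim that there is $c_\eps>0$ such that, for all $x_0$ and $r_0$, the set
\[
\{(x,y):\ |x-x_0|\le r_0,\ c_\eps r_0\le|x-y|\le r_0\}
\]
contains a point with $|K(x,y)|\le\eps|x-y|^{-n}$. This set is connected, because $n\ge2$. So if there is no such point, the real function $K$ has constant sign on it. The truncation of $T$ with radii $2c_\eps r_0$ and $r_0$, applied to $\one_{B(x_0,2r_0)}$, then has modulus at least $c_n\eps\log\frac1{4c_\eps}$ on $B(x_0,r_0)$. For small $c_\eps$ this contradicts the uniform $L^2$ boundedness of the truncations, which is \eqref{trunc} for Lebesgue measure.

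Fill $Q$ with balls $R$ as before. Choose $(x,y)$ from the claim, with $x_0$ the center of $R$ and $r_0=\eps r_m/4$. Let $y'=x\pm|x-y|\mathbf u_0$, with the sign chosen so that the same vector $e$ serves for $y$ and $y'$. Then $\psi_{x,y'}=\psi_{x,y}$. By \eqref{dipole} and ellipticity, there is $\lambda=O(\eps^\eta)$ such that
\[
\phi_R=\tfrac12(\phi_{x,y}-\lambda\phi_{x,y'})\qquad\text{satisfies}\qquad\int\psi_{x,y}\,T\phi_R=0.
\]
For small fixed $\eps$, \eqref{dipole} also gives a component $U$ of $S^z$ and a choice $\psi_R=\pm\psi_{x,y}$ with $\int\psi_RU\phi_R\ge c|R|$. Select the most frequent component as before, and apply Lemma \ref{signs} to $U$ and $T$. Then $\psi_m\phi_m=0$ and \eqref{corr} holds. Finally, $\sum_R\psi_RT\phi_R$ is bounded in $L^2$ and has mean zero on each $R$, so $\psi_mT\phi_m\wk0$.\qed

\subsection{Homogeneous operators}

We use two classical facts, see \cite[Section 5.2]{Gra}. First, $\|T_\Omega\|_q\le C_q\|\Omega\|_\infty$ for $1<q<\infty$. Second, $T_\Omega$ has the symbol
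\[
\sym(\xi)=\int_{\mathbb S^{n-1}}\Omega(\theta)\Big(\log\frac1{|\xi\cdot\theta|}-\frac{i\pi}2\operatorname{sgn}(\xi\cdot\theta)\Big)d\theta,
\]
which is homogeneous of degree zero. The expression in parentheses is a continuous function of $\xi\in\mathbb S^{n-1}$ with values in $L^1(d\theta)$. So by Arzel\`a-Ascoli and interpolation, the sets
\[
\cH_l=\{T_\Omega:\|\Omega\|_\infty\le l\}
\]
are precompact in every $L^q$ operator norm. The formula also shows that $\sym$ has mean zero on the sphere.

Let $X=\R\,\Id+\cH$, with the norm $\|U\|_2=\sup|\sym_U|$. This is a separable real normed space. Take nonzero vectors $\xi^1,\dots,\xi^N$ of distinct lengths and numbers $c_k\in\mathbb C$, and put
\[
\phi_m=\one_Q\operatorname{Re}\sum_kc_ke^{im\xi^k\cdot x},\qquad\psi_m=\one_Q\sum_k\cos(m\xi^k\cdot x).
\]
By Plancherel's theorem and dominated convergence, $U(\one_Qe^{im\xi\cdot x})-\sym_U(\xi)\one_Qe^{im\xi\cdot x}\to0$ in $L^2$. Therefore
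\begin{equation}\label{waves}
\psi_mU\phi_m\wk\frac12\Big(\operatorname{Re}\sum_kc_k\sym_U(\xi^k)\Big)\one_Q\qquad(U\in X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{rigid}]
If $V=\cH$, take $\sigma=\omega=1$. Otherwise we argue as follows. Call $\cL\in X^*$ \emph{attainable} if on every cube $Q$ there are scalar null sequences, smooth in $Q$ and bounded by $1$, with $\psi_mU\phi_m\wk\cL(U)\one_Q$ for all $U\in X$. By separability and a diagonal argument, the attainable functionals form a weak* closed subset of the unit ball of $X^*$.

This set is convex. Indeed, let $\cL,\cL'$ be attained by $(\phi_m,\psi_m)$ and $(\phi'_m,\psi'_m)$, and let $0<t<1$. Choose smooth $0\le a_k,b_k\le1$ with $a_kb_k=0$, $a_k^2\wk t$ and $b_k^2\wk1-t$. By Lemma \ref{local}, the sequences $a_k\phi_m+b_k\phi_m'$ and $a_k\psi_m+b_k\psi_m'$ produce the limit $(a_k^2\cL(U)+b_k^2\cL'(U))\one_Q$ as $m\to\infty$. A diagonal sequence then attains $t\cL+(1-t)\cL'$.

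By \eqref{waves} with $N=1$, the functionals $U\mapsto\frac12\operatorname{Re}(c\,\sym_U(\xi))$, $|c|=1$, are attainable. Their supremum is $\frac12\|U\|_2$. By the Hahn-Banach theorem, every $\cL$ of norm at most $\frac12$ is therefore attainable.

Since symbols from $\cH$ have mean zero, $\R\,\Id+V$ is closed in $X$ and meets $\cH$ in $V$. By Hahn-Banach and separability, there are countably many attainable $\cL_k$, all vanishing on $\R\,\Id+V$, such that each $S\in\cH\setminus V$ has $\cL_k(S)>0$ for some $k$. The families
\[
\{S\in\cH_l:\ \cL_k(S)\ge1/l\},\qquad k,l\ge1,
\]
cover $\cH\setminus V$. Each is separated with type (I) from $\cT=V\cap\cH_1$. Now apply Theorem \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
Let $0\ne S_0\in\cH$. The function $\xi_1\sym_{S_0}(\xi)$ is not a real linear combination of $\xi_1,\dots,\xi_n$. Indeed, evaluating at $e_2,\dots,e_n$ would show that only $\xi_1$ occurs, and then $\sym_{S_0}$ would be constant. Real and imaginary parts of point evaluations span the dual of any finite dimensional real space of functions. So there are $c_k$ and $\xi^k$ such that
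\[
\operatorname{Re}\sum_kc_k\xi^k=0\quad\text{and}\quad\cL(S_0)>0,\qquad\text{where }\cL(S)=\operatorname{Re}\sum_kc_k\xi_1^k\,\sym_S(\xi^k).
\]
By homogeneity we may take the lengths $|\xi^k|$ distinct. Let $\theta_m=m^{-1}\operatorname{Im}\sum_kc_ke^{im\xi^k\cdot x}$ and $\phi_m=\one_Q\nabla\theta_m$, and let $\psi_m$ be as in \eqref{waves}. That formula gives $\psi_m\phi_m\wk0$ and $\psi_mS\phi_m^1\wk\frac12\cL(S)\one_Q$.

After multiplying the sequences by a small constant, we see that $\{S\in\cH_l:\cL(S)\ge1/l\}$ is separated from $\cH_1$ with type (II). By separability, countably many of these families cover $\cH\setminus\{0\}$. Apply Theorem \ref{crit} with $\cT=\cH_1$.
\end{proof}

\subsection{Completion of the proofs: Corollaries \ref{rot} and \ref{sim}}

\begin{proof}[Proof of Corollary \ref{rot}]
We have $T_\Omega^\Theta=T_{\Omega\circ\Theta}$. If the span is invariant, each $\Omega_j\circ\Theta$ is a linear combination of the $\Omega_i$ with coefficients bounded uniformly in $\Theta$. Then \eqref{conj} gives stability. In general, take the pair from Theorem \ref{rigid}, with $V$ spanned by the components of $T$. By \eqref{conj}, $\NN_T(\Theta_*\sigma,\Theta_*\omega)$ is finite exactly when $\Theta$ preserves the span. Such $\Theta$ form a closed subgroup of the connected group $SO(n)$, which is a null set if it is proper.
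\end{proof}

\begin{proof}[Proof of Corollary \ref{sim}]
A similarity of ratio $\lambda$ multiplies $\NN_{\mathbf R}$ by $\lambda^{-n}$. For the converse we use Liouville's theorem in the following form: a biLipschitz homeomorphism of $\R^n$, $n\ge2$, whose differential is a.e.\ a multiple of an orthogonal matrix, is a similarity. See \cite[Chapter 5]{IwMa}; for $n=2$ this follows from Weyl's lemma.

Suppose that $\Phi$ satisfies the inequality and is not a similarity. Then there is a point $x_0$ of differentiability, which is also a Lebesgue point of $|\det D\Phi|^{-1}$, where $A=D\Phi(x_0)$ is not a multiple of an orthogonal matrix.

Let $(\sigma,\omega)$ be the pair from Theorem \ref{rigid} for $V=\operatorname{span}(R_1,\dots,R_n)$. The operator $h\mapsto(\mathbf RA_*h)\circ A$ has the odd kernel $c_nAx/|Ax|^{n+1}$, so its components lie in $\cH$. If they all lay in $V$, then $\theta\mapsto|A\theta|^{-n-1}\theta$ would be the restriction to the sphere of a linear map. Every vector would be an eigenvector of this map, so $|A\theta|$ would be constant, contrary to the choice of $A$. Hence $N_{\mathbf R}(A_*\sigma,A_*\omega)=\infty$.

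Let $\Phi_r(x)=(\Phi(x_0+rx)-\Phi(x_0))/r$. Translations and dilations preserve flatness, so $\Phi_r$ satisfies the assumed inequality with the same constant as $\Phi$. By \eqref{trunc}, $N_{\mathbf R}(\Phi_{r*}\sigma,\Phi_{r*}\omega)$ is bounded uniformly in $r$. For $h\in C_c$ and $r\to0$ we have $\Phi_{r*}h\wk A_*h$, and
\[
\|\Phi_{r*}h\|_{L^2}^2=\int\frac{h(x)^2\,dx}{|\det D\Phi(x_0+rx)|}\longrightarrow\|A_*h\|_{L^2}^2.
\]
So the convergence is strong. We may therefore pass to the limit in $\langle R_j\Phi_{r*}(f\sigma),\Phi_{r*}(g\omega)\rangle$ for $f,g\in C_c$. This gives $N_{\mathbf R}(A_*\sigma,A_*\omega)<\infty$, a contradiction.
\end{proof}

\section{Appendix: truncations}

We prove \eqref{trunc}. The first inequality is the Schur multiplier argument of Liaw and Treil \cite{LiTr}. Let $M_\xi$ be multiplication by $e^{2\pi i\xi\cdot x}$, and put
\[
T_r=\int\widehat\vartheta(\xi)\,M_{\xi/r}TM_{-\xi/r}\,d\xi.
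\]
The Schwartz kernel of $T_r$ is that of $T$ multiplied by $\vartheta((x-y)/r)$. So the truncations of $T$ are the operators $T_{r_2}-T_{r_1}$. Each $M_\xi$ is an isometry of every weighted space, and hence $\NN_T\le C\|\widehat\vartheta\|_{L^1}N_T$.

For the second inequality, let $f,g$ be bounded and compactly supported. Then $\langle T_{r_2}(f\sigma),g\omega\rangle=\langle T(f\sigma),g\omega\rangle$ for large $r_2$. The operators $T_r$ are uniformly bounded on $L^2$, so they converge weakly along some sequence $r_1\to0$. The limit does not enlarge supports. It therefore commutes with indicators of cubes, and is multiplication by a bounded function. Since $\sigma^{1/p'}\omega^{1/p}\le A_p(\sigma,\omega)$ a.e., this multiplication has two weight norm at most $C_TA_p(\sigma,\omega)$. Thus $N_T\le\NN_T+C_TA_p$.

\begin{thebibliography}{ALSU2}

\bibitem[ALSU]{ALSU} M. Alexis, J. L. Luna-Garcia, E. Sawyer and I. Uriarte-Tuero, \emph{Stability of weighted norm inequalities}, Rev. Mat. Iberoam. \textbf{41} (2025), 169--238; arXiv:2208.08400.

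\bibitem[ALSU2]{ALSU2} M. Alexis, J. L. Luna-Garcia, E. Sawyer and I. Uriarte-Tuero, \emph{The scalar $T1$ theorem for pairs of doubling measures fails for Riesz transforms when $p$ not $2$}, arXiv:2308.15739.

\bibitem[Bou]{Bou} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983), 163--168.

\bibitem[GMS]{GMS} S. Geiss, S. Montgomery-Smith and E. Saksman, \emph{On singular integral and martingale transforms}, Trans. Amer. Math. Soc. \textbf{362} (2010), 553--575.

\bibitem[Gra]{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem[IwMa]{IwMa} T. Iwaniec and G. Martin, \emph{Geometric Function Theory and Non-linear Analysis}, Oxford University Press, 2001.

\bibitem[JoNe]{JoNe} R. Johnson and C. J. Neugebauer, \emph{Homeomorphisms preserving $A_p$}, Rev. Mat. Iberoam. \textbf{3} (1987), 249--273.

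\bibitem[KaTr]{KaTr} S. Kakaroumpas and S. Treil, \emph{``Small step'' remodeling and counterexamples for weighted estimates with arbitrarily ``smooth'' weights}, arXiv:1811.11299.

\bibitem[LaSaUr]{LaSaUr} M. Lacey, E. Sawyer and I. Uriarte-Tuero, \emph{A two weight inequality for the Hilbert transform assuming an energy hypothesis}, J. Funct. Anal. \textbf{263} (2012), 305--363.

\bibitem[LSSW]{LSSW} J. Li, E. Sawyer, C.-Y. Shen and B. Wick, \emph{Quadratic testing for the Hilbert transform and the Riesz transforms}, arXiv:2612.37913.

\bibitem[LSVW]{LSVW} J. Li, C.-Y. Shen, A. Volberg and B. Wick, \emph{Two-weight $T1$ theorem for the Riesz transform}, arXiv:2612.32079.

\bibitem[LiTr]{LiTr} C. Liaw and S. Treil, \emph{Regularizations of general singular integral operators}, arXiv:1010.6184.

\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

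\bibitem[NaVo]{NaVo} F. Nazarov and A. Volberg, \emph{The Bellman function, the two-weight Hilbert transform, and embeddings of the model spaces $K_\theta$}, J. Anal. Math. \textbf{87} (2002), 385--414.

\bibitem[Tar]{Tar} L. Tartar, \emph{H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 193--230.

\bibitem[Tol]{Tol} X. Tolsa, \emph{Bilipschitz maps, analytic capacity, and the Cauchy integral}, Ann. of Math. \textbf{162} (2005), 1243--1304.

\end{thebibliography}
\end{document}
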